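# Ballistic quantum state transfer through a uniform data bus with logarithmically many impurities

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a uniform tight-binding chain with hopping $J$ can carry a qubit between its end dots at the maximal group velocity, with arbitrarily small error and without encoding or time-dependent control. For infidelity $\varepsilon$ it suffices to modify $O(\ln(1/\varepsilon))$ bonds at each end, whatever the distance $d$. The transfer time is then $JT=d/2+O(d^{1/3}\ln^{2/3}(1/\varepsilon))$. For long chains the same is achieved with on-site impurities alone. We also prove that, up to constant factors, no static terminals attached to a uniform bus can give a smaller correction to the transfer time, or reach this time with fewer modified sites. All results are analytical.

## I. INTRODUCTION

A solid-state quantum processor needs channels that move qubits between its registers. A good channel should be fast and accurate, and should need little engineering and no control during operation.

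An unmodulated chain [1] loses fidelity as it grows. Modulating every bond gives perfect quantum state transfer (QST) [2]. With hoppings bounded by $J$, this takes a time of about $\pi d/4J$ or more [3], whereas the fastest wave on a uniform chain needs only $d/2J$. Chen, Li, Song and Sun [4] kept the bus uniform and coupled two quantum dots (QDs) resonantly to the bound state of one impurity. If that state has decay constant $k_0$, their three-level description gives $JT\gtrsim e^{k_0d/2}$ and requires $1/T$ to be small compared with the gap, of order $Jk_0^2$. The time is therefore exponential in $d$ for a fixed impurity, and at least of order $d^2/\ln^2d$ for any impurity.

Faster schemes use states inside the band. Weak end bonds [5] give a time linear in $d$, with a coefficient that diverges as the infidelity $\varepsilon$ tends to zero. Two impurities give $T\propto d^{3/2}$ in Ref. [6], and Lippner and Shi [7] recently proved $JT=O(d/\varepsilon)$ with two impurities. Apollaro *et al.* [8] reached $JT=d/2+O(d^{1/3})$ by tuning two bonds at each end, but their transfer amplitude tends to $0.987$ for long chains. Higher fidelity at this speed has been obtained with wave packets encoded on about $d^{1/3}$ sites [9] or with time-dependent couplings [10].

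The closest construction to ours is due to Kay [11], who extends a uniform chain by solving an inverse eigenvalue problem. He argues that the end-to-end error is exponentially small when two thirds of the chain is engineered, studies shorter extensions numerically, and asks whether control of $O(\sqrt d)$ eigenvalues might suffice. Passive transfer has also been proposed for giant atoms on a chiral waveguide [12], where it is proved to be perfect in the limit of infinitely many coupling points.

In this paper we prove that the error falls exponentially with the number of modified bonds, uniformly in the length of the bus, while the speed remains asymptotically maximal. We then replace the modified bonds by attractive impurities. In the model of Ref. [7], this lowers the time from $O(d/\varepsilon)$ to $(1+o(1))d/2$ at every fixed $\varepsilon$, at the cost of $O(\ln(1/\varepsilon))$ impurities instead of two. Finally we prove matching lower bounds.

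Section II sets up the bus and constructs its terminals. Section III treats the fidelity, the impurity realization, the lower bounds and disorder. Section IV is a summary. We set $\hbar=J=1$, and $c,C$ denote positive absolute constants that may change from line to line.

## II. MODEL OF QUANTUM COMMUNICATION

### A. Quantum data bus

The qubit is the spin of one electron. Hopping conserves spin, so only the orbital motion matters. The sign of the hopping can be changed by a gauge transformation, and we take it positive.

The bus has $N\ge2$ sites and $n=N-1$ bonds. Its left terminal is a chain of $k$ QDs $\ell_1=L,\ell_2,\dots,\ell_k$, and its right terminal is the mirror image $\bar\ell_1=R,\dots,\bar\ell_k$. Writing $\ell_{k+1}=1$ and $\bar\ell_{k+1}=N$,

$$
H=\sum_{j=1}^{N-1}|j\rangle\langle j+1|+\sum_{i=1}^{k}b_i\left(|\ell_i\rangle\langle \ell_{i+1}|+|\bar\ell_i\rangle\langle\bar\ell_{i+1}|\right)+\text{h.c.}\tag{1}
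$$

The fidelity is $F(T)=|\langle R|e^{-iHT}|L\rangle|^2$.

A terminal, with Hamiltonian $H_{\rm t}$ when isolated, acts on the bus through its self-energy

$$
\Sigma(E)=b_k^2\langle\ell_k|(E-H_{\rm t})^{-1}|\ell_k\rangle=\sum_e\frac{w(e)}{E-e}.\tag{2}
$$

Conversely, any $k$ distinct real poles $e$ with residues $w(e)>0$ determine a unique chain with $b_i>0$, by the continued-fraction expansion of $\Sigma$ [13]. Its on-site energies vanish if the data are symmetric under $e\to-e$. It is therefore enough to design $\Sigma$.

Take an eigenstate with energy $E=2\cos\theta$ inside the band, and put $\rho(E)=\sqrt{1-E^2/4}$. On the bus it has the form

$$
\psi_j\propto\sin[(j-1)\theta-\alpha],\qquad \frac{\psi_2}{\psi_1}=\frac E2-\rho\cot\alpha .\tag{3}
$$

The eigenequation at site 1 gives $\psi_2/\psi_1=E-\Sigma(E)$, with $\psi_1=0$ if $E$ is a pole. Hence $\Sigma=E/2+\rho\cot\alpha$.

Mirror symmetry gives $\psi_{N+1-j}=p\,\psi_j$ with $p=\pm1$, which forces $p=-e^{-i(n\theta-2\alpha)}$. Therefore

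$$
p\,e^{-iET}=-(-i)^ne^{2i(\alpha-\varphi)},\qquad \varphi(E)=\frac12\left(ET-n\arcsin\frac E2\right).\tag{4}
$$

Let $\mu$ be the energy distribution of $|L\rangle$. The transfer amplitude is the $\mu$-average of $pe^{-iET}$, so for $0<E_1<2$

$$
\sqrt F\ \ge\ 1-2\max_{|E|\le E_1}\sin^2(\alpha-\varphi)-2\mu(|E|>E_1),\tag{5}
$$

where the maximum is over eigenvalues. This inequality uses only mirror symmetry and Eq. (3).

We thus need $\mu$ to be concentrated in a window on which $\Sigma$ is close to

$$
\Sigma_*(E)=E/2+\rho(E)\cot\varphi(E).\tag{6}
$$

This is a lattice analogue of the design of a constant-delay filter [14], with the dispersion of the bus included.

### B. The terminal Hamiltonian

Fix an integer $m\ge2$ and a time $T$ such that

$$
\tau\equiv2T-n\ \ge\ \max\{36\pi m,\ (36\pi m)^{2/3}n^{1/3}\}.\tag{7}
$$

We will construct a terminal with $k=10m+1$ whose self-energy approximates $\Sigma_*$ to accuracy $2^{4-m}$.

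**The poles of $\Sigma_*$.** Put $h=4\pi/\tau$ and $W=9mh$. Then $W\le1$ and $nW^2\le\tau$. The function $s(E)=\varphi(E)/\pi$ obeys

$$
hs'(E)=1-\frac n\tau\left(\frac1\rho-1\right).
$$

On the complex disk $|E|\le W$ we have $|1/\rho-1|\le W^2/6$, so $|hs'-1|\le1/6$. Thus $s$ has an analytic inverse $X$ on $|s|\le7m$, with

$$
|X'|\le\tfrac65h,\qquad |X(s)-X(t)|\ge\tfrac67h|s-t|.
$$

On the positive axis $X$ is convex and $X'\ge h$. The poles $x_j=X(j)$ and residues $w_j=\rho(x_j)X'(j)/\pi$ of $\Sigma_*$ therefore satisfy, for $0<i\le j\le6m$,

$$
hj\le x_j\le1.2\,hj,\qquad \frac{x_j}{x_i}\ge\frac ji,\qquad \frac{w_0}{1.16}\le w_j\le1.2\,w_0,\qquad w_0=\frac h\pi.\tag{8}
$$

**Smooth truncation.** Cutting off these poles abruptly would leave a large error. We instead blend them into the density of states of the bus, in the spirit of hybrid Gauss–trapezoidal quadrature [15].

Let $\chi$ be the indicator function of $[-11m/2,11m/2]$ convolved with $m$ copies of the indicator function of $[-1/2,1/2]$. Then $0\le\chi\le1$, with $\chi(t)=1$ for $|t|\le5m$ and $\chi(t)=0$ for $|t|\ge6m$. Also $|\chi^{(r)}|\le2^r$ for $r\le m$. Define the positive even measure

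$$
\nu(dy)=\sum_j\chi(j)w_j\,\delta_{x_j}(dy)+[1-\chi(s(y))]\,\frac{\rho(y)}\pi\,dy\tag{9}
$$

on $[-2,2]$, where $\chi(s(y))$ means zero for $|y|>W$. Let $\Sigma_\nu(E)=\int\nu(dy)/(E-y)$.

To compare $\Sigma_\nu$ with $\Sigma_*$, take real $E$ with $|E|\le3mh$ and $s=s(E)$ not an integer. Then $|s|\le3m$. Write

$$
D[u]=\sum_ju(j)-\mathrm{P}\!\!\int u(t)\,dt,
$$

with symmetric limits at infinity. Since $\mathrm P\!\int\rho(y)\,dy/[\pi(E-y)]=E/2$, the substitution $y=X(t)$ gives $\pi(\Sigma_\nu-E/2)=D[\chi\kappa]$, where

$$
\kappa(t)=\frac{\rho(X(t))X'(t)}{X(s)-X(t)}=\frac{\rho(E)}{s-t}+a(t)
$$

and $a$ is analytic on $|t|\le7m$. Using $D[1/(s-t)]=\pi\cot\pi s$, we obtain

$$
\pi(\Sigma_\nu-\Sigma_*)=D[\chi a]-\rho(E)\,D\!\left[\frac{1-\chi}{s-t}\right].\tag{10}
$$

Both terms are controlled by the Euler–Maclaurin bound $|D[u]|\le4(2\pi)^{-m}\|u^{(m)}\|_1$.

For the first term, $|a|\le2.57/|s-t|\le2/(3m)$ on the circle $|t|=7m$. Cauchy's estimate gives the same bound $2/(3m)$ for the first $m$ derivatives of $a$ on $[-6m,6m]$. The Leibniz rule then gives $\|(\chi a)^{(m)}\|_1\le8\cdot3^m$.

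For the second term, $|s-t|\ge2m$ on the support of $1-\chi$. The region $5m\le|t|\le6m$ contributes at most $3^m$ to the norm of the $m$th derivative, and the region $|t|\ge6m$ at most 1. Altogether,

$$
|\Sigma_\nu-\Sigma_*|\le\frac{40}\pi\left(\frac3{2\pi}\right)^m\le13\cdot2^{-m}.\tag{11}
$$

**Reduction to finitely many poles.** We keep the poles with $|j|\le4m$. Let $\sigma$ be the image, under $v=y^{-2}$, of the measure $y^{-2}\nu(dy)$ restricted to $y>x_{4m}$. The remaining part of $\Sigma_\nu$ equals $-2E\int\sigma(dv)/(1-E^2v)$. By Eq. (8), the total mass of $\sigma$ obeys

$$
|\sigma|\le\sum_{j>4m}\frac{1.2h}{\pi h^2j^2}+\frac1{5\pi mh}\le\frac1{2\pi mh}.
$$

Replace $\sigma$ by its $m$-point Gauss rule, with weights $\sigma_i>0$ and nodes $v_i=y_i^{-2}$, where $y_1<\dots<y_m$. Our terminal is defined by

$$
\Sigma(E)=\sum_{|j|\le4m}\frac{w_j}{E-x_j}+\sum_{i=1}^m\sigma_iy_i^2\left(\frac1{E-y_i}+\frac1{E+y_i}\right).\tag{12}
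$$

It has $10m+1$ symmetric poles with positive residues, so it is realized by Eq. (1).

The Gauss rule reproduces the moments of $\sigma$ through order $2m-1$, and $E^2v\le9/16$. Expanding the geometric series gives

$$
|\Sigma-\Sigma_\nu|\le2|E||\sigma|\,\tfrac{16}7\left(\tfrac9{16}\right)^{2m}\le3\cdot2^{-m}.
$$

Together with Eq. (11), this yields

$$
|\Sigma(E)-\Sigma_*(E)|\le2^{4-m}\qquad(|E|\le3mh),\tag{13}
$$

and the two functions have the same poles in this window.

Gauss nodes lie strictly inside the convex hull of the support, and the open interval between consecutive nodes has positive mass [16]. Between $x_{4m}$ and $x_{5m}$ the measure $\nu$ consists only of the atoms $x_j$. Induction on $i$ therefore gives

$$
y_i>x_{4m+i}\qquad(1\le i\le m).\tag{14}
$$

## III. QUANTUM STATE TRANSFER

### A. Ballistic Regime

**Result 1.** *For every $N\ge2$, $m\ge2$ and $T$ obeying Eq. (7), the terminals (12), with $10m+1$ modified bonds each, give*

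$$
1-F(T)\le3^{7-m}.\tag{15}
$$

*In particular, one may take $T=n/2+12\,m^{2/3}n^{1/3}+57m$.*

To derive this, it remains to bound the tail of $\mu$. Let $\mathcal P(e)$ be the weight of $|L\rangle$ in the eigenstate of the isolated terminal with energy $e$. Since $H_{\rm t}$ is the leading block of the tridiagonal matrix $H$, these weights form the $k$-point Gauss rule of $\mu$. The Chebyshev–Markov–Stieltjes inequality [16] states that, at every node $e$,

$$
\mu([e,\infty))\le\sum_{e'\ge e}\mathcal P(e').\tag{16}
$$

Write the characteristic polynomial of $H_{\rm t}$, normalized by $Q'(0)=1$, as

$$
Q(E)=Q_c(E)\prod_{i=1}^m\left(1-\frac{E^2}{y_i^2}\right),\qquad Q_c(E)=E\prod_{j=1}^{4m}\left(1-\frac{E^2}{x_j^2}\right).
$$

The corner element of the resolvent of $H_{\rm t}$ is proportional to $1/Q$. Taking residues shows that $\mathcal P(e)w(e)Q'(e)^2$ is independent of $e$. Since $\mathcal P(0)\le1$,

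$$
\mathcal P(e)\le\frac{w_0}{w(e)Q'(e)^2}.\tag{17}
$$

**Inner nodes.** Let $2m\le j\le4m$. By Eqs. (8) and (14), each factor of $Q'(x_j)$ is at least as large in modulus as it would be for equally spaced nodes. Hence

$$
|Q'(x_j)|\ge2\prod_{\substack{1\le i\le5m\\ i\ne j}}\left|1-\frac{j^2}{i^2}\right|=\frac{(5m+j)!\,(5m-j)!}{(5m)!^2}\ge\left(1+\frac j{5m}\right)^j\ge1.4^{\,j}.
$$

These nodes therefore carry total weight at most $1.16\sum_{j\ge2m}1.96^{-j}\le2.5\cdot3^{-m}$.

**Outer nodes.** Put $\Pi(v)=\prod_i(v-v_i)$ and $x_*=x_{4m+1}$. Then

$$
w(y_i)Q'(y_i)^2=4y_i^{4m-4}Q_c(y_i)^2\,\sigma_i\Pi'(v_i)^2 .
$$

The factor $y^{4m-4}Q_c(y)^2$ increases for $y\ge x_*$, so

$$
\sum_i\mathcal P(y_i)\le\frac{w_0Z}{4x_*^{4m-4}Q_c(x_*)^2},\qquad Z=\sum_i\frac1{\sigma_i\Pi'(v_i)^2}.
$$

By Lagrange interpolation and the Cauchy–Schwarz inequality, $1/Z$ is the minimum of $\sum_i\sigma_iP(v_i)^2=\int P^2d\sigma$ over monic polynomials $P$ of degree $m-1$. The minimum can only decrease if we retain just the $m$ atoms of $\sigma$ with $4m<j\le5m$. Applying the same formula to these atoms gives

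$$
\sum_i\mathcal P(y_i)\le\frac1{4Q_c(x_*)^2}\sum_j\frac{w_0}{w_j}\,\frac{x_j^2}{\prod_{i\ne j}[x_*^2(x_i^{-2}-x_j^{-2})]^2},
$$

where on the right $i$ and $j$ run over $4m+1,\dots,5m$.

For $i<j$ in this range, Eq. (8) gives $x_j\le1.5x_*$ and

$$
x_*^2(x_i^{-2}-x_j^{-2})\ge\left(\frac{4m}{1.2\,i}\right)^2\left(1-\frac{i^2}{j^2}\right)\ge\frac{j-i}{6m}.
$$

It also gives $|Q_c(x_*)|\ge\binom{8m+1}{4m}x_*\ge3^{4m}x_*$. Consequently

$$
\sum_i\mathcal P(y_i)\le\frac{1.16\cdot2.25}{4\cdot3^{8m}}\left[\frac{(12m)^{m-1}}{(m-1)!}\right]^2\le\left(\frac{12e}{81}\right)^{2m}\le6^{-m}.\tag{18}
$$

**The fidelity.** Apply Eq. (16) at $x_{2m}\le2.4mh$ and use the symmetry of $\mu$. This gives

$$
\mu(|E|>2.4mh)\le7\cdot3^{-m}.\tag{19}
$$

In the window, Eq. (13) gives $|\sin(\alpha-\varphi)|\le2^{4-m}/\rho$, with $\rho^2\ge35/36$. At a pole, both $\alpha$ and $\varphi$ vanish modulo $\pi$. Equation (5) now yields $\sqrt F\ge1-542\cdot3^{-m}$, which proves Eq. (15).

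Thus any number of modified bonds that tends to infinity, however slowly, gives asymptotically perfect end-to-end QST.

Reference [4] attaches the QDs to interior sites of a longer chain. That geometry reduces to ours if one more impurity is placed just outside each attachment site. As its depth tends to infinity at fixed $T$, the unused parts of the chain decouple.

### B. Transfer with Impurities Only

**Result 2.** *Let $0<\varepsilon\le1/2$, $\lambda=\ln(1/\varepsilon)$ and $d\ge C\lambda$. On a chain of $d+1$ QDs with all hoppings equal to 1, attractive on-site energies on at most $C\lambda$ QDs at each end give end-to-end fidelity $F\ge1-\varepsilon$ at a time*

$$
T\le\frac d2+C\left(d^{1/3}\lambda^{2/3}+\frac{\lambda^5}\varepsilon\right).\tag{20}
$$

The idea is that a deep impurity acts as a weak bond. Such elimination of detuned sites is standard; see Ref. [17] for a recent application to QST.

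**Size of the bonds.** Assume $W\le1/(3m)$. We first show that $y_m\le Cm^2W$.

Exactness of the Gauss rule gives $v_m=\int vP^2d\sigma/\int P^2d\sigma$ for $P\propto\Pi(v)/(v-v_m)$. Normalize $\max|P|=1$ on $[0,v_*]$, where $v_*=W^{-2}$. On $[1/4,v_*]$ the measure $\sigma$ has density $\rho(v^{-1/2})/(2\pi\sqrt v)$, and it has no mass below $1/4$.

Markov's inequality $|P'|\le2m^2/v_*$ shows that $|P|\ge1/2$ on a subinterval of length $v_*/4m^2$. On the upper half of that subinterval $v\ge1$, so $\int P^2d\sigma\ge c\sqrt{v_*}/m^2$. The region $v<\gamma v_*$ contributes at most $\sqrt{\gamma v_*}/\pi$ to this integral. For $\gamma$ a small multiple of $m^{-4}$, this is at most half of the total. Hence $v_m\ge\gamma v_*/2$, as claimed.

Now $b_i\le\|H_{\rm t}\|=y_m$ for $i<k$, while $b_k^2=\sum_ew(e)\le CW+2y_m^2|\sigma|$. Also $b_1^2=\sum_ee^2\mathcal P(e)\le W^2+2\cdot6^{-m}y_m^2$, by Eq. (18). Therefore

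$$
\beta^2\equiv\max_ib_i^2\le Cm^4W\le\frac{Cm^5}\tau,\qquad b_1\le CW.\tag{21}
$$

In particular, all modified bonds in Result 1 are weaker than the bus hopping once $\tau\ge Cm^5$. Below we take $\beta$ smaller than a suitable absolute constant.

**The impurity chain.** Insert a QD $B_i$ with on-site energy $-1/b_i$ between $\ell_i$ and $\ell_{i+1}$. Give $\ell_i$ the on-site energy $-(b_{i-1}+b_i)$ for $1\le i\le k+1$, where $b_0=b_{k+1}=0$. Do the same on the right, and set every hopping to 1. The resulting Hamiltonian $H'$ has $2k+1$ impurities at each end, and $d=n+4k$.

Define

$$
Y=\sum_ib_i|B_i\rangle\left(\langle\ell_i|+\langle\ell_{i+1}|\right)+\text{mirror image},\qquad\|Y\|\le2\beta .
$$

Direct substitution shows that $H'(1+Y)\psi=H\psi$ for every $\psi$ supported on the original sites. Since $\|H|L\rangle\|=b_1$, Duhamel's formula gives

$$
\|(e^{-iH't}-e^{-iHt})|L\rangle\|\le2\beta(2+b_1|t|).
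$$

Let $f(E)=f_0(E/mh)$, where $0\le f_0\le1$ is a fixed smooth function, equal to 1 on $[-2.4,2.4]$ and to 0 outside $[-2.5,2.5]$. Fourier transformation and Eq. (21) give $\|[f(H')-f(H)]|L\rangle\|\le C\beta$. By Eq. (19), the new energy distribution obeys

$$
\mu'(|E|>2.5mh)\le C(3^{-m}+\beta^2).\tag{22}
$$

**The phases.** Take an eigenstate of $H'$ with $|E|\le2.5mh$. Eliminating the QDs $B_i$ exactly gives $(H-\Delta)\psi=E\psi$ on the original sites, where

$$
\Delta=\sum_i\frac{b_i^2E}{1+b_iE}\left(|\ell_i\rangle+|\ell_{i+1}\rangle\right)\left(\langle\ell_i|+\langle\ell_{i+1}|\right)+\text{mirror image},
$$

so that $\|\Delta\|\le8\beta^2|E|$.

Restrict this equation to $\ell_1,\dots,\ell_{k+1}$, treating $\psi_2/\psi_1$ as an on-site energy on the last site. If $\psi_1=0$, omit that site instead. By Weyl's inequality, the same finite matrix without $\Delta$ has an eigenvalue $\tilde E$ with $|\tilde E-E|\le8\beta^2|E|$. Thus $|\tilde E|\le3mh$ and $\psi_2/\psi_1=\tilde E-\Sigma(\tilde E)$, where $\tilde E$ is a pole if $\psi_1=0$.

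At fixed $\psi_2/\psi_1$, Eq. (3) gives $|\partial\alpha/\partial E|\le1$ in the window. Also $|\varphi'|\le\tau/4$. Using Eq. (13) at $\tilde E$, we find

$$
|\sin(\alpha-\varphi(E))|\le C(2^{-m}+m\beta^2).
$$

Together with Eqs. (5) and (22), this gives

$$
1-F\le C(3^{-m}+\beta^2+m^2\beta^4).
$$

Choose $m$ to be a large enough multiple of $\lambda$, and take the smallest $\tau$ that satisfies both Eq. (7) and $\tau\ge Cm^5/\varepsilon$. This proves Result 2.

### C. Limits on Time and Size

We now allow arbitrary static terminals. They may have any Hermitian Hamiltonians $H_L,H_R$ on at most $k$ sites each, and be coupled to sites 1 and $N$ through any vectors $|c_L\rangle,|c_R\rangle$. The states $|L\rangle$ and $|R\rangle$ may be any normalized states of the respective terminals, so encoding is included.

**Result 3.** *There is an absolute constant $C_0$ such that, if $C_0\le\Lambda\le n/C_0$ and $0\le2T\le n+n^{1/3}\Lambda^{2/3}$, then all such terminals obey*

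$$
1-F(T)\ge\exp\left[-C_0\min\{\Lambda,\ k+\ln\Lambda\}\right].\tag{23}
$$

At $2T=n+n^{1/3}\Lambda^{2/3}$, Result 1 attains $1-F\le C\exp[-c\min\{\Lambda,k\}]$. The best error exponent is thus determined up to a constant factor whenever $k\ge\ln\Lambda$.

For the derivation, redefine $\tau=n^{1/3}\Lambda^{2/3}$ and $W=(\Lambda/n)^{1/3}$, so that $\tau W=\Lambda$ and $nW^2=\tau$. We choose $C_0$ last, so $\Lambda$ is as large and $W$ as small as needed. Put $\varepsilon=1-F$. We may assume $\varepsilon\le\Lambda^{-4}$, since otherwise Eq. (23) already holds.

**The propagator.** For $z=x+iy$ with $y>0$, write $z=2\sin q$ with $|\operatorname{Re}q|<\pi/2$. Put $\zeta=-ie^{iq}$ and $\omega=1/\zeta$. Then $z=\zeta+\omega$, $|\zeta|<1$ and $\operatorname{Im}\omega\ge y$.

For each terminal $a=L,R$, let $\Sigma_a=\langle c_a|(z-H_a)^{-1}|c_a\rangle$. Also let

$$
s_L=\langle c_L|(z-H_L)^{-1}|L\rangle,\qquad s_R=\langle R|(z-H_R)^{-1}|c_R\rangle .
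$$

Solving the resolvent equation on the bus with a combination of $\zeta^{j}$ and $\zeta^{-j}$ gives

$$
g(z)\equiv\langle R|(z-H)^{-1}|L\rangle=\frac{\zeta^n\,r}{1-r_Lr_R\zeta^{2n}},\tag{24}
$$

where

$$
r=\frac{(\omega-\zeta)s_Ls_R}{(\omega-\Sigma_L)(\omega-\Sigma_R)},\qquad r_a=\frac{\zeta-\Sigma_a}{\omega-\Sigma_a}.
$$

The function $r$ is rational in $\zeta$, of degree at most $4k+2$.

We have $\operatorname{Im}\Sigma_a\le0$ and $|s_a|^2\le|\operatorname{Im}\Sigma_a|/y$. With $\Gamma=|\omega-\zeta|/\operatorname{Im}\omega$, it follows that

$$
|r|\le\Gamma/4y,\qquad|r_a|\le1+\Gamma.\tag{25}
$$

For $|z|\le1$ we have $\Gamma\le C$ and $y/3\le\operatorname{Im}q\le0.6y$. Put $G=e^{-izT}g$ and $\Phi=zT-nq$. Then

$$
|G(z)|\le Ce^{\operatorname{Im}\Phi}/y\qquad(|z|\le1).\tag{26}
$$

For $y\ge C/n$ this follows from Eqs. (24) and (25). For smaller $y$ it follows from $|g|\le1/y$.

**A point where $G$ is large.** The amplitude satisfies $2\pi\sqrt F=|\int G\,dz|$ along a contour passing above the spectrum. We use the segment $y=y_0\equiv4\ln\Lambda/\tau$, $|x|\le5W$, joined by vertical sides to the rays $y=W$, $|x|\ge5W$.

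For $|x|\le1/2$ and $y\le W$, integrating $q'=1/(2\rho)$ vertically gives $\operatorname{Im}q\ge\frac y2(1+x^2/8-W^2)$. Hence

$$
\operatorname{Im}\Phi\le\frac y2\left(2T-n+\tau-\frac{nx^2}8\right)\le y\tau\left(1-\frac{x^2}{16W^2}\right).\tag{27}
$$

By Eq. (26), the vertical sides contribute $O(\Lambda^{-2})$, and the parts of the rays with $|x|\le1/2$ contribute $O(e^{-\Lambda/2})$.

On the rest of the rays $\operatorname{Im}q\ge0.51W$, because $\operatorname{Im}q$ increases with $|x|$. There $|e^{-i\Phi}|\le|\zeta|^{n/100}$, $\Gamma\le2/(W|\zeta|)$ and $|\zeta|\le\min\{e^{-W/2},2/|z|\}$. By Eqs. (24) and (25), this part contributes $O(W^{-2}e^{-c\Lambda/W^2})$.

The central segment must therefore contain a point $z_0$ with

$$
W|G(z_0)|\ge0.4.\tag{28}
$$

Equations (26)–(28) also imply $2T-n\ge-2\tau$, and in particular $T\ge0.4n$.

**An entire function.** Choose the phase of $|R\rangle$ so that the amplitude is positive. Then $\|e^{iHT}|R\rangle-|L\rangle\|\le\sqrt{2\varepsilon}$. The residues of $G$ are $A_E=\langle R|e^{-iHT}P_E|L\rangle$, where $P_E$ are the spectral projectors. Since $\langle L|P_E|L\rangle$ is real, $\sum_E|\operatorname{Im}A_E|\le\sqrt{2\varepsilon}$.

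Write $f^*(z)=\overline{f(\bar z)}$ and define

$$
U=W\left[G-G^*-\sum_E\frac{2i\operatorname{Im}A_E}{z-E}\right].
$$

All poles cancel, so $U$ is entire in $z$, and $U^*=-U$.

Introduce the variable $\xi$ through $z=W\xi/(1+W^2\xi^2/16)$, so that $\zeta$ is a Möbius function of $\xi$. On any fixed disk in $\xi$,

$$
\Phi=\Lambda\left[a_0\xi-\xi^3/48+O(W^2)\right],\qquad a_0=\frac{2T-n}{2\tau}\in[-1,1].\tag{29}
$$

In the upper half of such a disk, $|G^*|\le e^{-yT}/y$ and $e^{-yT}\le e^{\operatorname{Im}\Phi}$. Therefore

$$
|U-WG|\le C\,\frac{\sqrt\varepsilon+e^{-c\Lambda\operatorname{Im}\xi/W^2}}{\operatorname{Im}\xi},\qquad|U|\le C\,\frac{e^{\operatorname{Im}\Phi}+\sqrt\varepsilon}{\operatorname{Im}\xi}.\tag{30}
$$

The point $\xi_0$ corresponding to $z_0$ has $|\xi_0|\le6$. By Eqs. (28) and (30), $|U(\xi_0)|\ge1/4$.

**The bound in terms of $\Lambda$.** Take a large fixed radius $\varrho$, and suppose that $\sqrt\varepsilon\le e^{\operatorname{Im}\Phi}$ everywhere on $|\xi|=\varrho$. Equation (30) and $U^*=-U$ give

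$$
\ln|U(\varrho e^{it})|\le C-\ln|\sin t|+\operatorname{Im}\Phi(\varrho e^{i|t|}),\qquad|t|\le\pi.
$$

By Eq. (29), the average of the last term is $\Lambda[2a_0\varrho/\pi-\varrho^3/72\pi+O(W^2)]$. The Poisson kernel at $\xi_0$ is $1+O(1/\varrho)$. Subharmonicity of $\ln|U|$ then gives

$$
\ln|U(\xi_0)|\le C-\Lambda\left[\frac{\varrho^3}{72\pi}-O(\varrho^2)\right].
$$

For large $\varrho$ and $\Lambda$ this contradicts $|U(\xi_0)|\ge1/4$. Since $|\Phi|\le C\Lambda$ on the circle, we conclude that $\varepsilon\ge e^{-C\Lambda}$.

**The bound in terms of $k$.** Put $M=K(k+\ln\Lambda)$, with $K$ a large constant. We will show $\varepsilon\ge e^{-CM}$. By the previous bound we may assume $M\le\Lambda$. The constants $c,C$ below do not depend on $K$.

Let $\xi_1=\operatorname{Re}\xi_0$, and define $\delta>0$ by

$$
\sum_{j=1}^3\frac{|\Phi^{(j)}(\xi_1)|}{j!}\,\delta^j=M .
$$

Equation (29) gives $cM/\Lambda\le\delta\le C(M/\Lambda)^{1/3}$. In the variable $v=(\xi-\xi_1)/\delta$,

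$$
\Phi=\Phi(\xi_1)+M[P(v)+O(W^2)]\qquad(|v|\le4).
$$

Here $P$ is a real polynomial of degree at most three, without constant term, whose coefficients have absolute sum 1. For large $K$, the point $\xi_0$ lies in $|v|\le1/2$.

The set of such polynomials is compact. Hence there is a disk $\mathcal B$ of radius $c$ in $\{|v|\le1,\ \operatorname{Im}v\ge c\}$ on which $\operatorname{Im}\Phi$ has constant sign and $|\operatorname{Im}\Phi|\ge cM$.

Equation (30) gives $|U|\le e^{CM}/|\operatorname{Im}v|$ on $|v|\le4$. By subharmonicity, $|U|\le e^{CM}$ on $|v|\le3$.

Write $(-i)^nWr=f/u$, where $f$ and $u$ are polynomials in $v$ of degree at most $4k+2$. Let $\|\cdot\|$ denote the maximum on the unit disk, and normalize $\|u\|=1$. By Eqs. (24), (25) and (30), on $\mathcal B$ we have $|f|\le C\Lambda$ and

$$
|\Xi|\le\eta\equiv e^{CM}\left(\sqrt\varepsilon+e^{-cM/W^2}\right),\qquad\Xi\equiv uU-fe^{-i\Phi}.
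$$

We claim that $\eta\ge e^{-CM}$, and may assume $\eta\le1$.

A polynomial of degree $O(k)$ is bounded on $|v|\le3$ by $e^{Ck}$ times its maximum on $\mathcal B$. Thus $|\Xi|\le e^{CM}$ on $|v|\le3$. The two-constants theorem [18] gives $\|\Xi\|\le\eta'\equiv e^{CM}\eta^{c}$.

Put $S=fu^*$. Since $U^*=-U$,

$$
Se^{-i\Phi}+S^*e^{i\Phi}=-(u^*\Xi+u\,\Xi^*).
$$

On $\mathcal B$, either $S$ or $S^*$, according to the sign of $\operatorname{Im}\Phi$, is therefore bounded by $e^{-2cM}\|S\|+2\eta'$. Polynomial growth gives

$$
\|S\|\le e^{Ck}\left(e^{-2cM}\|S\|+2\eta'\right).
$$

For large $K$ the first term can be absorbed on the left. It follows that

$$
\|uu^*U\|=\|u^*\Xi+Se^{-i\Phi}\|\le e^{CM}\eta^c .
$$

On the unit circle $\ln|u|\le0$, and its average is at least $-(4k+2)\ln2$ by Mahler's inequality. The Poisson kernel for $|v|\le1/2$ is at most 3. Subharmonicity thus gives $1/4\le|U(\xi_0)|\le e^{CM}\eta^c$, which proves the claim.

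For small $W$, the term $e^{-cM/W^2}$ is too small to account for $\eta\ge e^{-CM}$. Hence $\varepsilon\ge e^{-CM}$, which completes the proof of Result 3.

In particular, for $C\le\ln(1/\varepsilon)\le n/C$, infidelity $\varepsilon$ requires

$$
2T-n\ge c\,n^{1/3}\ln^{2/3}(1/\varepsilon),
$$

however large the terminals are. Any scheme whose delay $2T-n$ is of this order needs $k\ge c\ln(1/\varepsilon)$. Result 1 meets both limits. Result 2 meets them once $d\ge\lambda^{13}/\varepsilon^3$.

### D. Robustness to Disorder

Consider the impurity chain with the static disorder of Ref. [4], in which each hopping becomes $1+\delta\epsilon_j$ with $|\epsilon_j|\le1$. The perturbation has norm at most $2\delta$. By Duhamel's formula, every realization obeys

$$
\sqrt{1-F_\delta}\le\sqrt{1-F}+2\delta T .
$$

For long chains, disorder up to order $\sqrt\varepsilon/d$ therefore keeps the infidelity of order $\varepsilon$. This worst-case tolerance comes from the short transfer time. Unlike the scheme of Ref. [4], ours is not protected by an energy gap.

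## IV. SUMMARY

A uniform data bus with $O(\ln(1/\varepsilon))$ modified bonds at each end transfers a qubit between single QDs with infidelity $\varepsilon$ in time $d/2+O(d^{1/3}\ln^{2/3}(1/\varepsilon))$. The Hamiltonian is static, and its parameters follow from one Gauss quadrature and one continued-fraction expansion. For long chains, attractive on-site impurities achieve the same scaling with all hoppings equal. The correction to the transfer time is optimal up to a constant factor, and so is the number of modified sites needed to attain it.

The numerical constants have not been optimized. Equation (15) is informative only for $m\ge8$, so numerically tuned designs such as Ref. [8] remain preferable for short chains and moderate accuracy. The sharp constants in the error exponent remain open.
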